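# Identifying Axion-Like Particles with Primordial Black Holes of Unknown Mass Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** MeV telescopes such as e-ASTROGAM could detect axion-like particles (ALPs) that are Hawking radiated by primordial black holes (PBHs) and decay to photons. Existing forecasts separate this signal from Standard Model (SM) Hawking radiation by assuming non-rotating PBHs of a single mass, and an extended mass function can imitate it closely. We give two tests that need no assumed shape for the mass function. First, SM emission obeys a sum rule between the monopole and dipole of the gamma-ray sky, for any mass and spin distribution of long-lived PBHs. ALPs that leave the Galaxy before decaying violate it. With known backgrounds, e-ASTROGAM could establish the violation at $3\sigma$ for a dark matter fraction $f_{\rm PBH}\simeq4\times10^{-6}$ at $10^{16}$ g. At larger allowed abundances, the test reaches couplings about three orders of magnitude below the prompt-decay range. Second, for every ALP lifetime the dipole spectrum has a corner at half the ALP mass. We prove that no mass function of non-rotating PBHs reproduces it, even at finite energy resolution.

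## I. Introduction

The proposed e-ASTROGAM mission [1] would improve the sensitivity to MeV gamma rays enough to search for Hawking radiation from PBHs of mass $10^{15}$–$10^{17}$ g [2]. Hawking emission does not depend on non-gravitational couplings, so the same PBHs would also produce any light ALP.

Agashe et al. [3] showed that ALP decays add a second peak to the Galactic Center spectrum. Following them, we call a PBH population that emits ALPs the "ALP-case", and one that emits only SM particles the "SM-case". They found that e-ASTROGAM can separate the two for ALP masses up to about six times the Hawking temperature $T_H$. Their analysis assumes that the PBHs have one mass and no spin, and that 99% of the ALPs decay before reaching the Earth. They also exhibited an extended SM-case mass function that closely fits a light-ALP spectrum between 6 and 100 MeV, at about 200 times the abundance. Whether an ALP can be identified when the mass function is unknown was left open.

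Related work has not settled this question. Jho et al. [4] computed the flux from ALPs decaying over cosmological times, for a monochromatic population. Cui, Tsai and Xu [5] included the ALP mass in the greybody factor. Reference [6] showed that two PBH masses also give a double peak. The evaporation tail offers a probe that is insensitive to the initial mass function [7], but the forecasts there concern ten or more new species and square-meter effective areas. Reference [8] treats ALPs from PBHs that evaporated before nucleosynthesis.

In this work we consider a single ALP of mass $m_a$, with

$$\mathcal L\supset\frac{g_{a\gamma\gamma}}4\,aF_{\mu\nu}\tilde F^{\mu\nu},\qquad \tau_a=\frac{64\pi}{g_{a\gamma\gamma}^2m_a^3},\tag{1}$$

and assume that it decays only to two photons. Our results are as follows.

1. **A sum rule.** In the SM-case, the dipole of the signal fixes its monopole, whatever the masses and spins of the PBHs. Long-lived ALPs produce an excess monopole. We bound this excess in closed form, and turn the bound into a significance that holds against all SM-case populations at once (Table I).
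2. **No exact imitation.** For non-rotating PBHs, any lifetime $\tau_a$, and $m_a\ne m_{\pi^0}$, the ALP-case dipole differs from every SM-case dipole. A finite exposure therefore excludes all SM-case mass functions together. This includes the prompt decays studied in Ref. [3].

Several ingredients are known. Halo anisotropy is a standard signature of decaying dark matter (DM) [9]. Long-lived mediators are known to spread a Galactic signal [10] and to raise the extragalactic share [11]. The symmetry of two-body decay spectra about $m_a/2$, and the feature at that energy, are also known [12]. What we add is a pair of constraints obeyed by whole families of SM-case signals, with proofs that ALPs violate them. All numbers below come from analytic formulas and published inputs.

Section II derives the sum rule and the spectral corner. Section III converts them into likelihood statements, and Sec. IV concludes.

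## II. Hawking Radiation and the Gamma-Ray Sky

### A. Emission spectra

We set $\hbar=c=1$, so that $T_H=1/(8\pi GM)$. A PBH population is described by a non-negative measure $d\mu$, the number of PBHs per unit DM mass, with $\int M\,d\mu=f_{\rm PBH}\le1$. The PBHs trace the DM. Let $q(E)$ be the SM photon emission rate per unit energy and DM mass, and let $q_a(E_a)$ be the corresponding ALP rate.

The sum rule needs no model for $q$. For the corner we use the emission model of Refs. [2,3], with non-rotating PBHs above an arbitrary minimum mass $M_{\min}>0$. In this model $q$ has three parts.

The primary photons give

$$q_{\rm prim}(E)=\int d\mu\,F(GME),\qquad F(x)=\frac1\pi\,\frac{\sum_{l\ge1}(2l+1)\Gamma_l(x)}{e^{8\pi x}-1},\tag{2}$$

where $\Gamma_l$ are the greybody factors. At small $x$, $F\propto x^3$ [13].

A charged particle of energy $E_i$ gives final state radiation (FSR),

$$E\frac{dN}{dE}=\frac{\alpha}{2\pi}\,\varphi_i(v)\left[\ln\frac{4E_i^2(1-v)}{m_i^2}-1\right]_+,\qquad v=\frac E{E_i}<1.\tag{3}$$

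Here $\varphi_i=1+(1-v)^2$ for leptons, $\varphi_i=2(1-v)$ for charged pions, and $[\,\cdot\,]_+$ is the positive part.

A neutral pion of energy $m\cosh\eta$ gives two photons distributed uniformly between $\frac m2e^{-\eta}$ and $\frac m2e^{\eta}$. A parent spectrum $q_i$ therefore yields

$$q_{i\to\gamma\gamma}(E)=2\int_{|y|}^\infty d\eta\;q_i(m\cosh\eta),\qquad y=\ln\frac{2E}m.\tag{4}$$

The same formula applies to ALPs.

We take two standard properties of the massive-particle rates as input. Above threshold they are continuous and bounded by a polynomial in $GME$ times the thermal factor. For scalars they have a nonzero limit at $E=m$. Both properties hold for the massless greybody factors cut at $E=m$ used in Ref. [3], and for the exact massive ones [5,14]. For example, $\Gamma_0\to32\pi(GMm)^3$ at threshold when $GMm\ll1$ [14].

### B. Monopole and dipole

Let $I(E,\hat n)$ be the signal intensity and $\theta$ the angle from the Galactic Center. Define

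$$\Phi_0(E)=\int d\Omega\,I,\qquad\Phi_1(E)=\int d\Omega\,I\cos\theta.\tag{5}$$

We assume a spherical halo $\rho(r)$ and neglect Galactic velocities, which are of order $10^{-3}$. The isotropic extragalactic signal does not contribute to $\Phi_1$.

The dipole $\Phi_1$ is the net outward photon flux at the solar radius $R$. By Gauss's law, $4\pi R^2\Phi_1$ equals the photon production rate inside that radius. This holds however the photons are beamed, so it applies to ALPs of any speed.

Three column densities appear:

$$J_0=\int\frac{\rho\,d^3r}{4\pi|\mathbf r-\mathbf r_\odot|^2},\qquad J_1=\frac{M_{\rm DM}(<R)}{4\pi R^2},\qquad J_c=\bar\rho\,t_0.\tag{6}$$

Here $\bar\rho$ is the present mean DM density and $t_0$ is the age of the universe. We use the NFW halo of Ref. [3], with $\rho_s=0.838\ {\rm GeV/cm^3}$, $r_s=11$ kpc and $R=8.122$ kpc. Its truncation at 193 kpc is negligible here. With $c=R/r_s$ and the Planck cosmology [15],

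$$\begin{aligned}J_0&=\rho_sr_s\,\frac{\ln(1/c)}{1-c^2}=1.90\times10^{22}\ {\rm GeV/cm^2},\\J_1&=\frac{\rho_sr_s}{c^2}\Big[\ln(1+c)-\frac c{1+c}\Big]=0.669\times10^{22}\ {\rm GeV/cm^2},\\J_c&=1.65\times10^{22}\ {\rm GeV/cm^2}.\end{aligned}\tag{7}$$

An ALP of momentum $p$ has decay length $\lambda=\tau_ap/m_a$. Gauss's law and Eq. (4) give the ALP part of the dipole,

$$\Phi_1^a(E)=2J_1\int_{|y|}^\infty d\eta\;q_a(m_a\cosh\eta)\,P(\tau_a\sinh\eta).\tag{8}$$

The function $P(\lambda)$ is the rate of decays inside $R$ divided by the rate of production inside $R$. It is continuous, with $P(0)=1$. If $\tau_a$ is not small compared with the halo age $t_h$, then $P$ is reduced and $P(0)=1-e^{-t_h/\tau_a}$. Neither change affects the arguments below.

We also need an upper bound on $P$. The probability of decaying inside $R$ is at most $\bar s/\lambda$, where $\bar s(r)$ is the direction-averaged path length inside $R$ from a source at radius $r$. For $r\le R$ we have $\bar s\le R$. For $r>R$,

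$$\bar s=\int_{r'<R}\frac{d^3r'}{4\pi|\mathbf r-\mathbf r'|^2}=R\sum_{k\ge1}\frac{(R/r)^{2k}}{4k^2-1}\le\frac{R^3}{2r^2}.$$

Integrating over the halo, and using $\int_R^\infty\rho\,dr=0.281\rho_sr_s$, gives

$$P(\lambda)\le\frac R\lambda\left[1+\frac1{2J_1}\int_R^\infty\rho\,dr\right]=\frac{13\ {\rm kpc}}\lambda.\tag{9}$$

### C. A sum rule for all masses and spins

Suppose that the PBH lifetimes are much longer than $t_0$, so that $q$ is constant in time. For non-rotating PBHs this holds for $M\gtrsim3\times10^{15}$ g. We neglect absorption, which matters at these energies only for redshifts $z\gtrsim100$. The SM-case then has

$$\Phi_1=J_1q(E),\qquad\Phi_0=J_0q(E)+\bar\rho\int_0^{t_0}dt\,(1+z)\,q\big((1+z)E\big).$$

Choose a threshold $E_1$, and let $W(E)\in[0,1]$ be the fraction of cosmic time during which $(1+z)E_1<E$. Integrating above $E_1$ and eliminating $q$, we find

$$\boxed{\ \mathcal R\equiv\int_{E_1}^\infty dE\left[\Phi_0-\frac{J_0+J_cW(E)}{J_1}\,\Phi_1\right]=0\ }\qquad\text{(SM-case)}.\tag{10}$$

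The mass function, spins and greybody factors have all dropped out.

In the ALP-case the SM photons cancel in $\mathcal R$ in the same way. Three ALP terms remain.

*Halo decays in the monopole.* This term is non-negative, and we discard it.

*Halo decays in the dipole.* By Eqs. (8) and (9), this term subtracts at most $2(J_0+J_c)\int dE_a\,q_a\,(13\ {\rm kpc}/\lambda)$. Note that $(J_0+J_c)\times13\ {\rm kpc}=J_c\times28\ {\rm kpc}$.

*Cosmological decays.* Consider an ALP emitted at time $t$ with energy $E_a$ and momentum $p$. Its Lorentz factor only decreases, so it has decayed by today with probability at least $1-e^{-(t_0-t)m_a/(\tau_aE_a)}$. Whenever it decays, its photons today are uniform on an interval of width $p/(1+z)$, whose upper end is at least $p/(1+z)$. Thus a fraction of at least $[1-(1+z)E_1/p]_+$ lies above $E_1$.

Combining the three terms,

$$\mathcal R\ge2J_c\int dE_a\,q_a\left[\Pi(E_a)-\frac{28\ {\rm kpc}}\lambda\right],\tag{11}$$

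$$\Pi=\int_0^{t_0}\frac{dt}{t_0}\left[1-\frac{(1+z)E_1}p\right]_+\left(1-e^{-(t_0-t)m_a/(\tau_aE_a)}\right).\tag{12}$$

These expressions hold for any ALP mass and any $q_a$, including that of an extended mass function.

To simplify $\Pi$, keep only $z\le2$. In this range $\int dt=0.76\,t_0$ and $\int(1+z)\,dt=1.26\,t_0$. Using $[A]_+(1-B)\ge A-B$ for $A\le1$ and $B\ge0$, we obtain

$$\Pi\ge0.76-1.26\,\frac{E_1}p-\frac{\tau_aE_a}{m_at_0}.\tag{13}$$

### D. The corner at half the ALP mass

Prompt ALPs decay where they are produced, so they satisfy Eq. (10). They must be identified from the spectrum.

The integrand of Eq. (8) is continuous and is positive at $\eta=0$. Differentiating on the two sides of $y=0$ gives

$$\frac{d\Phi_1^a}{dE}\bigg|_{m_a/2^+}-\frac{d\Phi_1^a}{dE}\bigg|_{m_a/2^-}=-\frac{8J_1}{m_a}\,q_a(m_a)\,P(0)<0.\tag{14}$$

Every PBH contributes to the jump with the same sign, so no mass function can cancel it. The jump does not depend on $g_{a\gamma\gamma}$ when $\tau_a\ll t_h$, because the slowest ALPs always decay in place.

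We now show that $q(E)$ is continuously differentiable for $E\ne m_{\pi^0}/2$, for every $\mu$. For pion decay this follows from Eq. (4). The FSR kernel (3) is locally Lipschitz in $E$, with a constant polynomial in $E_i$. At fixed $E$ it fails to be differentiable for only one value of $E_i$, so dominated convergence applies.

The primary photons need more care, because Eq. (2) sums over arbitrarily many multipoles and arbitrarily large masses. It suffices to prove the following.

**Lemma.** *$F$ is continuously differentiable, and $F$ and $F'$ are bounded on $x\ge x_0$ for each $x_0>0$.*

*Proof.* Set $GM=1$ and $L^2=l(l+1)$. Then $\Gamma_l=|t_l|^2$, where $t_l$ is the transmission amplitude of

$$u''+(x^2-V)u=0,\qquad V=\frac{L^2}{r^2}\Big(1-\frac2r\Big).$$

Primes on $u$ and $V$ refer to the tortoise coordinate $s$, with $s=0$ at the single maximum of $V$. The constants $C$ and $c'$ below are positive and depend only on $x_0$.

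(i) *Amplitude bound.* Let $u$ have unit incident amplitude from either side. The quantity $Q=|u'|^2+(x^2-V)|u|^2$ satisfies $Q'=-V'|u|^2$. It decreases for $s<0$ and increases for $s>0$, and $Q(\pm\infty)\le4x^2$. Hence $Q\le4x^2$ everywhere.

It follows that $|u|^2\le8$ where $V\le x^2/2$, and $|u'|\le2x$ where $V\le x^2$. The region $V>x^2/2$ has length at most $C(1+L/x)$. Where $V>x^2$, the function $|u|^2$ is convex and is largest at a turning point. Therefore $\sup|u|\le B\equiv C(1+x+L)$.

(ii) *Tunneling bound.* If $L\ge Cx$, then $V-x^2\ge c'L^2$ for $|s|\le1$. On this interval $(|u|^2)''\ge2c'L^2|u|^2$, so

$$|u(0)|^2\le\frac{B^2}{\cosh(\sqrt{2c'}\,L)}.$$

Flux conservation and $Q\le4x^2$ give $x\Gamma_l=|{\rm Im}\,\bar uu'|\le|u(0)|\,(2x+L|u(0)|)$. Thus $\Gamma_l$ falls exponentially in $L$, up to a polynomial factor.

(iii) *Derivative bound.* In the variable $xs$ the wave number is one and the potential is $V/x^2$. Acting with $x\partial_x$ changes this potential by $-(2V+sV')/x^2$, which is integrable. The first-order variation of the transmission amplitude then gives

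$$|x\,\partial_xt_l|\le\frac1{2x}\int ds\,|2V+sV'|\,|u_Lu_R|\le\frac{CL^2B^2}x,$$

where $u_{L,R}$ are the two scattering solutions.

Now $|\partial_x\Gamma_l|\le2\sqrt{\Gamma_l}\,|\partial_xt_l|$. By (ii) and (iii), the sum $\sum_l(2l+1)(\Gamma_l+|\partial_x\Gamma_l|)$ converges locally uniformly and grows at most polynomially in $x$. The thermal factor in Eq. (2) then bounds $F$ and $F'$. ∎

The lemma gives $|\partial_EF(GME)|\le C\,GM$, which is integrable because $\int M\,d\mu\le1$. So $q_{\rm prim}$ is continuously differentiable.

**For $m_a\ne m_{\pi^0}$, the ALP-case dipole therefore has a corner that no SM-case dipole has, whatever the two mass functions are.**

For a very light ALP the corner lies below the observed band, but imitation then requires a large abundance. To see this, note three facts:

- $F(x)\le\kappa x$ for a finite constant $\kappa$, by the lemma and the small-$x$ behavior of $F$.
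- $Eq_{\rm FSR}(E)$ is non-increasing, by Eq. (3).
- The pion term is invariant under $E\to m_{\pi^0}^2/4E$, by Eq. (4).

Hence every SM-case of abundance $f'_{\rm PBH}$ obeys

$$q(E)-\tfrac12q(E/2)-q\big(m_{\pi^0}^2/4E\big)\le\kappa\,GE\,f'_{\rm PBH}.\tag{15}$$

Now take prompt ALPs from asteroid-mass PBHs of mass $M$, and $m_a^2/T_H\ll E\ll T_H$. Their photon spectrum is flat. Up to an $O(\alpha)$ correction from FSR, the left side of Eq. (15) is the constant $\int q_a\,dE_a/p\propto f_{\rm PBH}/M$. An imitation therefore needs $f'_{\rm PBH}/f_{\rm PBH}\gtrsim{\rm const}\times T_H/E$. The large abundance found for one fit in Ref. [3] is a feature of all fits, and it grows as the threshold is lowered.

## III. Experiments and Likelihood Analysis

We use the Poisson test statistic of Ref. [3], with the data set to their mean and the background taken as known:

$${\rm TS}=2\sum_i\left[n_i\ln\frac{n_i}{\sigma_i}-n_i+\sigma_i\right].\tag{16}$$

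Here $n_i$ and $\sigma_i$ are the ALP-case and SM-case counts, including background, in fine bins of energy and direction. The significance is $\sqrt{\rm TS}$.

A scan over mass functions can be replaced by one inequality. Suppose that weights $|w_i|\le w_{\max}$ satisfy $\sum_iw_i(n_i-\sigma_i)\ge X>0$ for every SM-case. Put $\mathcal V=\sum_iw_i^2n_i$. For $0<bw_{\max}<1$, minimizing over $\sigma$ shows that

$$n\ln\frac n\sigma-n+\sigma\ge n\ln(1+bw)-bw\sigma.$$

We sum over bins and use $\epsilon-\ln(1+\epsilon)\le\epsilon^2/[2(1-|\epsilon|)]$. This gives

$$\frac{\rm TS}2\ge bX-\frac{b^2\mathcal V}{2(1-bw_{\max})}.$$

Choosing $b=X/(\mathcal V+w_{\max}X)$ yields

$$\inf_{\text{SM-case}}{\rm TS}\ \ge\ \frac{X^2}{\mathcal V+w_{\max}X}.\tag{17}$$

### A. Long-lived ALPs at e-ASTROGAM

The sum rule corresponds to giving each photon above $E_1$ the weight

$$w=1-\frac{J_0+J_cW(E)}{J_1}\cos\theta.$$

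For a uniform exposure $\mathcal E$, we have $X=\mathcal E\mathcal R$. Since $(J_0+J_c)/J_1=5.3$, we have $w_{\max}=6.3$, and the sky average of $w^2$ is at most $1+5.3^2/3=10.4$.

For comparison with Ref. [3], we take the true population to be monochromatic and non-rotating. We also use its prescription of massless greybody factors cut at $E_a=m_a$. Reference [5] finds that this overestimates the photon yield by about 20% at $m_a\simeq4T_H$. The competing SM-case population remains arbitrary.

The massless scalar absorption cross section starts at $16\pi G^2M^2$ and oscillates about $27\pi G^2M^2$. The published curves [5,16] lie between $16\pi G^2M^2$ and $36\pi G^2M^2$. We use the lower value in the positive term of Eq. (11), and the upper value in the negative term. The lower value gives

$$q_a\ge\frac{f_{\rm PBH}}{M}\,\frac1{8\pi^3}\,\frac{u^2}{e^u-1},\qquad u=\frac{E_a}{T_H}.$$

Set $E_1=0.3\,T_H$ and $\zeta=m_a/T_H$. Let $D=\tau_aT_H/m_a$ be the decay length at momentum $T_H$, so that

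$$g_{a\gamma\gamma}=3.6\times10^{-14}\ {\rm GeV^{-1}}\left(\frac{T_H}{\rm MeV}\right)^{1/2}\left(\frac{\rm MeV}{m_a}\right)^2\left(\frac{\rm Mpc}D\right)^{1/2}.\tag{18}$$

We need three standard integrals,

$$\{I_0,\,I_1,\,I_{-1}\}=\int_\zeta^\infty\frac{u^2\,du}{e^u-1}\left\{1,\ u,\ \frac1{\sqrt{u^2-\zeta^2}}\right\}.$$

The last equals $\frac12\zeta^2\sum_{k\ge1}[K_0(k\zeta)+K_2(k\zeta)]$. With $S=0.76I_0-0.378I_{-1}$, Eqs. (11) and (13) become

$$\mathcal R\ge\frac{J_cf_{\rm PBH}T_H}{4\pi^3M}\,S\,h(D),\qquad h=1-\frac{D_-}D-\frac D{D_+},\tag{19}$$

where $D_-=63\ {\rm kpc}\times I_{-1}/S$ and $D_+=t_0S/I_1$, with $t_0=4.23$ Gpc.

For $D>D_+/2$ we may instead use $h=(D_+/4-D_-)/D$. This follows by applying $1-e^{-x/k}\ge(1-e^{-x})/k$, valid for $k\ge1$, to Eq. (12) with $k=2D/D_+$. Numerically,

$$\mathcal R\ge38\,S\,h\,f_{\rm PBH}\left(\frac{10^{16}\ {\rm g}}M\right)^2{\rm cm^{-2}\,s^{-1}}.\tag{20}$$

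For the instrument we adopt a flat effective area of $100\ {\rm cm^2}$, at the low end of the e-ASTROGAM range [1]. A 2.5 sr field of view and $10^8$ s of survey time then give $\mathcal E=2\times10^9\ {\rm cm^2\,s}$.

For the isotropic background we use the fit of Ref. [17], whose relevant terms are

$$EI_{\rm bkg}=\left[0.504\left(\frac E{60\ {\rm keV}}\right)^{-1.58}+0.0288\left(\frac E{60\ {\rm keV}}\right)^{-1.05}\right]{\rm cm^{-2}\,s^{-1}\,sr^{-1}}.$$

The all-sky flux above $E_1$ is $\mathcal B=0.35\ {\rm cm^{-2}s^{-1}}$ for $M=10^{16}$ g, where $E_1=0.32$ MeV. For $M=3\times10^{15}$ g, where $E_1=1.06$ MeV, it is $0.060\ {\rm cm^{-2}s^{-1}}$.

We write $\mathcal V=10.4\,\xi\,\mathcal E\mathcal B$ and assume $\xi=2$ to allow for Galactic emission. The signal's contribution to $\mathcal V$ and the term $w_{\max}X$ are negligible at threshold. Equation (17) then gives at least $3\sigma$ when $\mathcal R\ge3\sqrt{10.4\,\xi\mathcal B/\mathcal E}$. The results are in Table I.

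**Table I.** Sufficient values of $hf_{\rm PBH}$ for a $3\sigma$ exclusion of every SM-case mass and spin distribution covered by Eq. (10). They scale as $\sqrt{\xi/\mathcal E}$. In all rows, $h>0.8$ for $D$ between 0.5 and 60 Mpc.

| $m_a/T_H$ | $I_0$ | $I_1$ | $I_{-1}$ | $S$ | $D_-$ [kpc] | $D_+$ [Mpc] | $M=10^{16}$ g | $M=3\times10^{15}$ g |
|---|---|---|---|---|---|---|---|---|
| $\ll1$ | 2.404 | 6.49 | 1.645 | 1.205 | 86 | 780 | $3.9\times10^{-6}$ | $1.5\times10^{-7}$ |
| 2 | 1.418 | 5.32 | 0.799 | 0.776 | 65 | 610 | $6.1\times10^{-6}$ | $2.3\times10^{-7}$ |
| 4 | 0.480 | 2.62 | 0.231 | 0.277 | 53 | 440 | $1.7\times10^{-5}$ | $6.4\times10^{-7}$ |
| 6 | 0.124 | 0.908 | 0.0529 | 0.074 | 45 | 340 | $6.4\times10^{-5}$ | $2.4\times10^{-6}$ |

All entries lie below the approximate existing limit $f_{\rm PBH}\lesssim10^{-4}(M/10^{16}\,{\rm g})^3$ quoted in Ref. [3].

For a light ALP and $M=10^{16}$ g, Ref. [3] needs $f_{\rm PBH}\simeq4\times10^{-6}$ to exclude monochromatic, non-rotating alternatives. The first row reaches the same abundance against arbitrary masses and spins, in a different range of couplings.

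At $f_{\rm PBH}=10^{-4}$ this row requires only $h\ge0.04$, which holds for $90\ {\rm kpc}\lesssim D\lesssim5$ Gpc. The 99% decay condition of Ref. [3] corresponds to $D\lesssim1$ kpc. By Eq. (18), the reach in $g_{a\gamma\gamma}$ is extended by a factor of about $2\times10^3$.

### B. Arbitrary lifetime and finite energy resolution

A detector rounds off the corner in Eq. (14), but this does not restore the degeneracy. Take a response that is Gaussian in $\ln E$ with any fixed width, and any finite energy window.

The function $E\Phi_1$ is bounded, so its Gaussian convolution is an entire function of $\ln E$. If two smeared spectra agree in the window, they agree everywhere. The Fourier transform of a Gaussian has no zeros, so the unsmeared spectra then agree too. Section II D excludes this. The smeared ALP-case dipole thus lies outside the set $\mathcal C$ of smeared SM-case dipoles in the window.

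The set $\mathcal C$ is convex, and it is compact in $L^2$. Indeed, the measures $M\,d\mu$ have total weight at most one on the compactified interval $[M_{\min},\infty]$. The smeared spectrum per unit mass is continuous in $M$ on that interval and vanishes at infinity.

Let $\Phi_1^*$ be the point of $\mathcal C$ nearest to the ALP-case dipole, and put $\delta=\Phi_1^{\rm ALP}-\Phi_1^*\ne0$. Convexity gives

$$\int dE\,\delta\,\big(\Phi_1^{\rm ALP}-\Phi_1^{\rm SM}\big)\ge\int dE\,\delta^2>0\qquad\text{for all }\Phi_1^{\rm SM}\in\mathcal C.$$

The bounded weight $w=\delta(E)\cos\theta$ therefore satisfies the hypothesis of Eq. (17). Both $X$ and $\mathcal V$ are proportional to $\mathcal E$, so the minimum of TS over all mass functions grows at least linearly with exposure. In particular, a fit of the kind shown in Ref. [3] cannot be made exact.

## IV. Conclusions and Outlook

Identifying a Hawking-radiated ALP does not require a known PBH mass function. Long-lived ALPs violate a monopole–dipole sum rule that holds for all masses and spins. The violation is within the statistical reach of e-ASTROGAM for $m_a$ up to about $6T_H$, at couplings far below those required for prompt decay. For any lifetime, the corner at $m_a/2$ separates the ALP-case from every non-rotating SM-case population.

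These results have four limitations.

- **Prompt decays.** We prove that a finite exposure suffices, but we do not compute it, and it may exceed that of e-ASTROGAM. The numerical forecast applies only for $D\gtrsim100$ kpc.
- **Backgrounds.** Table I is statistical and omits instrumental background. An unmodeled isotropic source, including PBHs that have already evaporated, would also give $\mathcal R>0$. For a light ALP at $10^{16}$ g, our lower bound on $\mathcal R$ is $130\,hf_{\rm PBH}$ times the isotropic flux. The background must be controlled to that precision, which is about 1% at the largest allowed abundance.
- **Astrophysical modeling.** A 10% error in $J_0/J_1$ shifts $\mathcal R$ by roughly 5% of the light-ALP signal, but by an amount comparable to the signal in the last row of Table I. As in Ref. [3], we omit photons from positron annihilation.
- **Other ALP bounds.** Freeze-in constraints [18] exclude part of the coupling range in Eq. (18), and we have not remapped them. They weaken at small coupling, because the freeze-in abundance falls as $g_{a\gamma\gamma}^2$ while Hawking production is unchanged.

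The next steps are to compute the nearest SM-case spectrum of Sec. III B with tabulated greybody factors, and to fit the energy dependence of the sum-rule residual together with the isotropic background.
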